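\documentclass[aps,pra,onecolumn,longbibliography]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Lo}{\mathcal{L}_0}
\newcommand{\Lth}{\mathcal{L}_{\mathrm{th}}}

\begin{document}

\title{Dissipative optomechanical preparation of generic multiphonon entangled states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Non-Gaussian entanglement between mechanical oscillators is a resource for sensing and information processing, and cavity dissipation offers a way to hold it indefinitely. Existing dissipative schemes based on bare radiation pressure reach only special families of entangled states, and their outcome depends on the initial state. This work determines exactly which finite superpositions of phonon number states, for any number of oscillators with incommensurate frequencies, can be made the unique steady state by weak resolved-sideband driving of one lossy cavity mode. For all but isolated values of the couplings, this is possible if and only if the state has no tensor factor, other than the vacuum, in which a single Fock component has the largest occupation in every mode. The admissible targets include NOON, W and maximally entangled multiphonon states, and almost every state of two or more modes with a given bound on the total phonon number. They are reached from every initial state, with photon recoil included. At any bath temperature the long-time infidelity is at most linear in the mechanical damping, and this bound carries over to the full master equation in the limit of a narrow cavity line and a weak drive.
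\end{abstract}

\maketitle

\section{Introduction}

Reservoir engineering prepares a quantum state by making it the attractor of an open dynamics~\cite{PCZ,Kraus}. Ideally the attractor is unique, so that no initialization is needed and the system recovers from any disturbance. In linearized optomechanics this approach has produced stationary entanglement between massive oscillators~\cite{Woolley,Ockeloen}. The resulting states are Gaussian, and Wigner negativity requires a nonlinearity.

Radiation pressure supplies one. In the single-photon strong-coupling regime, timed pulses acting on the ground state can synthesize NOON and other entangled phonon states~\cite{XuZhaoLiu,Macri}, although they do not stabilize them. Dark states appear when the coupling is tuned to a zero of a Laguerre polynomial~\cite{XuLaw,NetoFock}. De Moraes Neto and Montenegro~\cite{Neto} used this effect with two cavity modes to pump two normal modes into Fock states $|M_1\rangle|M_2\rangle$, which entangles the underlying membranes. Their scheme requires couplings tuned to the target and an initial state with no excitation above $M_1$ and $M_2$. At finite temperature it is efficient for times short compared with the heating time. Second-order sidebands give access to cat, pair-coherent and entangled cat states~\cite{Hauer,Yu,Das}. There the engineered dynamics conserves a parity or a number difference, so the outcome again depends on the initial state. McConnell \emph{et al.}~\cite{McConnell} obtain a unique Wigner-negative entangled steady state of cubic-phase type, but they need an additional coupling to the squared displacement.

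Closely related tools exist for trapped ions. Carvalho \emph{et al.}~\cite{Carvalho} protect superpositions in one motional mode with lasers of different Lamb--Dicke parameters, a freedom that a single cavity mode lacks. Interference between sidebands at a fixed Lamb--Dicke parameter stabilizes manifolds of cat-like states~\cite{Rojkov,Simoni}. We use this kind of interference, together with two older ideas: random recoil can feed a dark state~\cite{Aspect}, and high-order red sidebands can overcome recoil heating~\cite{Morigi}.

This work asks which finite superpositions of Fock states can be stabilized by one cavity mode with fixed couplings, and answers with a necessary and sufficient condition. At generic couplings no such state of a single oscillator can be stabilized, apart from the vacuum. For two or more oscillators almost every such state can. The admissible states include the entangled states of Ref.~\cite{Neto}, now obtained with one cavity mode, without tuned couplings, from any initial state, and with a fidelity bound valid at arbitrarily long times. To our knowledge, neither this classification nor a stabilization of NOON states of arbitrary size by radiation pressure alone has been given before. All results are analytical.

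Section~\ref{sec:model} introduces the model and states the main result. Section~\ref{sec:results} proves it, first without mechanical damping, then with thermal baths, and finally for the full master equation. It also evaluates the entanglement and the Wigner negativity. Section~\ref{sec:feas} discusses the experimental requirements, and Sec.~\ref{sec:concl} concludes.

\section{The Model}\label{sec:model}

We consider $N$ mechanical modes $b_j$ coupled to one cavity mode $a$ ($\hbar=1$),
\begin{equation}
H=\omega_c a^\dagger a+\sum_{j=1}^N\left[\omega_j b_j^\dagger b_j+g_j a^\dagger a\,(b_j+b_j^\dagger)\right]
+\frac{\sqrt{\kappa\Gamma}}{2}\left[\Omega(t)e^{-i(\omega_c-\Delta_0)t}a^\dagger+\mathrm{H.c.}\right].
\end{equation}
We write $\eta_j=g_j/\omega_j>0$, $h=\sum_j\eta_j^2$ and $\Delta_0=\sum_j g_j\eta_j$. The cavity decay rate is $\kappa$, and the rate $\Gamma$ sets the laser power. The mechanical frequencies are incommensurate, meaning that $k\cdot\omega\neq0$ for every nonzero $k\in\mathbb Z^N$. The drive consists of finitely many continuous tones,
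\begin{equation}
\Omega(t)=\sum_{\alpha,k}\Omega_{\alpha k}\,e^{-i(k\cdot\omega+\alpha\delta)t}.
\label{eq:drive}
\end{equation}
Here $k\in\mathbb Z^N$ labels a sideband, and $\alpha=1,2,\dots$ labels groups of tones separated by a small offset $\delta$.

As in Ref.~\cite{Neto}, losses are described by the dressed-state master equation~\cite{Hu}. Its jump operators are $a$, $b_j+\eta_ja^\dagger a$, $b_j^\dagger+\eta_ja^\dagger a$ and $a^\dagger a$. Let $S=\sum_j\eta_j(b_j^\dagger-b_j)$ and $D=e^S$. After the polaron transformation $e^{-a^\dagger aS}$, and in the frame rotating at $\omega_c-\Delta_0$ and $\omega_j$, the equation reads, with no further approximation,
\begin{equation}
\begin{aligned}
\dot\rho={}&-i\Big[-\Delta_0a^{\dagger2}a^2+\tfrac{\sqrt{\kappa\Gamma}}{2}\big(\Omega(t)a^\dagger D(t)+\mathrm{H.c.}\big),\rho\Big]\\
&+\kappa\mathcal D[aD^\dagger(t)]\rho+\gamma r_0\mathcal D[a^\dagger a]\rho+\gamma\Lth\rho .
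\end{aligned}
\label{eq:full}
\end{equation}
Here $\mathcal D[O]\rho=O\rho O^\dagger-\frac12\{O^\dagger O,\rho\}$ and
\begin{equation}
\Lth=\sum_jr_j\left\{(\bar n_j+1)\mathcal D[b_j]+\bar n_j\mathcal D[b_j^\dagger]\right\}.
\end{equation}
Mode $j$ has damping rate $\gamma r_j$, with $r_j>0$, and bath occupation $\bar n_j$. The cavity dephasing rate induced by the baths is $\gamma r_0$. The displacement splits into sidebands,
\begin{equation}
D(t)=\sum_kD_ke^{ik\cdot\omega t},\qquad D_k=\sum_nw(n+k,n)\,|n+k\rangle\langle n| ,
\end{equation}
where $n=(n_1,\dots,n_N)$ and $w(m,n)=\langle m|D|n\rangle$, set to zero if an index is negative. We write $|n|=\sum_jn_j$, and inequalities between integer vectors hold componentwise.

The factor $D^\dagger(t)$ in the decay term is the recoil left by an escaping photon. It is absent from the sideband Hamiltonian on which Laguerre-zero confinement rests, and it is not small. For the one-phonon zero $\eta^2=2$, a photon leaving the displaced level $n=1$ puts the oscillator above that level with probability $1-w(1,0)^2-w(1,1)^2=1-3e^{-2}\approx0.59$. We therefore keep recoil to all orders.

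We work in the regime
\begin{equation}
\Gamma\ll\delta\ll\kappa\ll\omega_j .
\label{eq:regime}
\end{equation}
As shown in Sec.~\ref{sec:results}, the mechanical state $\sigma$ then obeys
\begin{equation}
\dot\sigma=\Gamma\Lo\sigma+\gamma\Lth\sigma,\qquad
\Lo\sigma=\sum_\alpha\Big[\mathcal R(L_\alpha\sigma L_\alpha^\dagger)-\tfrac12\{L_\alpha^\dagger L_\alpha,\sigma\}\Big],
\label{eq:eff}
\end{equation}
where
\begin{equation}
L_\alpha=\sum_k\Omega_{\alpha k}D_k,\qquad \mathcal R(\sigma)=\sum_kD_k^\dagger\sigma D_k .
\end{equation}
Each group of tones thus supplies one \emph{sideband operator}, that is, an arbitrary finite combination of the $D_k$. Every absorption is followed by the recoil channel $\mathcal R$.

The target is a finite superposition $|\psi\rangle=\sum_n\psi_n|n\rangle$ with $|n|\le M$. Its support is the set of $n$ with $\psi_n\ne0$, and the fidelity is $F=\langle\psi|\sigma|\psi\rangle$. It is defined in the rotating frame, which differs from the laboratory frame by local phase rotations only.

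We need to exclude some exceptional couplings. For one mode, the identity $D|n\rangle=(b^\dagger-\eta)^nD|0\rangle/\sqrt{n!}$ gives
\begin{equation}
w(m,n)=\frac{e^{-\eta^2/2}\eta^{m-n}}{\sqrt{m!\,n!}}\,q_n(m),\qquad
q_n(x)=\sum_{i=0}^n\binom ni(-\eta^2)^{n-i}x(x-1)\cdots(x-i+1).
\label{eq:charlier}
\end{equation}
The $q_n$ are the monic Charlier polynomials, whose zeros are real and simple~\cite{Szego}. Let $\xi_n$ be the largest zero of $q_n$. We call the couplings \emph{generic} if, in every mode,
\begin{align}
q_n(m)&\neq0 &&\text{for } n\le M \text{ and all integers } m\ge0,\label{eq:G1}\\
q_{n'}(\xi_n+i)&\neq0 &&\text{for } n'<n\le M \text{ and all integers } i.\label{eq:G2}
\end{align}
These conditions remove only finitely many values of $\eta$ from any bounded interval. The zeros are analytic in $\eta^2\ge0$ and bounded on the interval, so only finitely many $m$ and $i$ matter. Each $q_n(m)$ is a nonzero polynomial in $\eta^2$, which settles Eq.~\eqref{eq:G1}. For Eq.~\eqref{eq:G2}, note that
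\[
q_n(x)=x(x-1)\cdots(x-n+2)\,(x-n+1-n\eta^2)+O(\eta^4).
\]
As a function of $\eta^2$, $\xi_n$ therefore has initial slope $n$, whereas each zero of $q_{n'}$ has initial slope $0$ or $n'$. Their difference is analytic and not constant, so it takes each integer value finitely often.

Finally, we call a finite superposition \emph{capped} if it is not the vacuum and its support has a greatest element, that is, a point $p$ with $n\le p$ for every $n$ in the support. For example, $|1\rangle$ and $|0,0\rangle+|1,1\rangle$ are capped, while $|1,0\rangle+|0,1\rangle$ is not. We say that $\psi$ has a \emph{capped factor} if $\psi=\psi'\otimes\chi$, where $\chi$ is a capped state of some or all of the modes.

Our main result consists of three statements, valid for generic couplings.
\begin{itemize}
\item[(i)] There is a drive for which $\psi$ is the only steady state of Eq.~\eqref{eq:eff} at $\gamma=0$ if and only if $\psi$ has no capped factor.

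\item[(ii)] In that case the drive can be chosen so that, for all bath occupations, all $\gamma\ge0$ and every initial state, the solution of Eq.~\eqref{eq:eff} satisfies
\begin{equation}
\limsup_{t\to\infty}\,[1-F(t)]\le C_0\,\frac{\gamma}{\Gamma}.
\label{eq:main}
\end{equation}
The constant $C_0$ depends only on $\psi$, $\eta_j$, $\Omega_{\alpha k}$, $r_j$ and $\bar n_j$.

\item[(iii)] Fix that drive, the $\omega_j$ and $\eta_j$, the bath parameters, the ratio $\gamma/\Gamma>0$ and a tolerance $\varepsilon>0$. If the three ratios in Eq.~\eqref{eq:regime} are small enough, then every solution of the full equation~\eqref{eq:full} satisfies $\limsup_{t\to\infty}[1-F(t)]\le C_0\gamma/\Gamma+\varepsilon$. Here $F$ is evaluated on the reduced mechanical state.
\end{itemize}

The condition in (i) is easy to test. Two modes qualify exactly when the state itself is not capped. If $\psi$ has a definite total phonon number, so does each of its factors, and a capped factor must be a single Fock state. Such a $\psi$ qualifies unless some mode is in a definite nonzero Fock state. This covers NOON states, W states and the entangled states of Ref.~\cite{Neto}. More generally, any $\psi$ with nonzero amplitudes on both $|M,0,0,\dots\rangle$ and $|0,M,0,\dots\rangle$ qualifies, because a capped factor would force these two components to share a nonzero occupation. For $N\ge2$, the exceptions among states with at most $M$ phonons thus lie in two hyperplanes.

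\section{Results}\label{sec:results}

We begin with statement (i) and set $\gamma=0$. Any vector $\mu$ with positive, rationally independent entries orders the Fock states by $\mu\cdot n$, with finitely many states below each one. Let $p$ be the highest point of the support of $\psi$, which we call its leading point. Then
\begin{equation}
D_{m-p}|\psi\rangle=\psi_p\,w(m,p)|m\rangle+\text{lower Fock states},
\label{eq:tri}
\end{equation}
and $w(m,p)\ne0$ by Eq.~\eqref{eq:G1}. By back-substitution, the vectors $D_k\psi$ span all finite superpositions.

Suppose that $P=|\psi\rangle\langle\psi|$ is stationary. Then $\mathcal R(\sum_\alpha L_\alpha PL_\alpha^\dagger)=\frac12\sum_\alpha\{L_\alpha^\dagger L_\alpha,P\}$, and the right side involves finitely many Fock states. However, $\mathcal R$ transfers population from $n$ to $m$ with probability $w(n,m)^2=w(m,n)^2$, which is positive when all $m_j$ are large. Hence $L_\alpha\psi=0$ for all $\alpha$.

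Now let $\psi=\psi'\otimes\chi$, where $\chi$ is capped with greatest element $p$. Write $L_\alpha=\sum_kL'_k\otimes D_k$, with $D_k$ acting on the modes of $\chi$. The vectors $D_k\chi$ with $k\ge-p$ are linearly independent by Eq.~\eqref{eq:tri}, and the others vanish. Thus $L'_k\psi'=0$ for all $k\ge-p$. Since $D_k|0\rangle=0$ unless $k\ge0$, the state $\psi'\otimes|0\rangle$ is also stationary. This proves that the condition in (i) is necessary. It also shows why Fock states of the eigenmodes, as used in Refs.~\cite{NetoFock,Neto}, call for exceptional couplings.

For the converse, let $\phi$ be annihilated by every sideband operator that annihilates $\psi$. We show that $\phi\propto\psi$ unless $\psi$ has a capped factor. The idea is to solve one recursion in different orders and compare the poles. Comparing poles modulo integer shifts is a familiar device for difference equations~\cite{Abramov}.

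If $\phi_n\ne0$, then $\langle0|D_{-n}|\phi\rangle\neq0$, and so $D_{-n}\psi\ne0$. Every support point $n$ of $\phi$ therefore satisfies $n\le n'$ for some support point $n'$ of $\psi$. In particular, $\phi$ is a finite superposition. Every linear relation among the $D_k\psi$ also holds among the $D_k\phi$, so
\begin{equation}
TD_k\psi=D_k\phi,\qquad k\in\mathbb Z^N,
\label{eq:T}
\end{equation}
defines a linear map $T$ on finite superpositions. In multi-index notation, put
\[
|m)=\frac{e^{-h/2}\eta^m}{\sqrt{m!}}|m\rangle,\qquad
\tilde\psi_n=\frac{\eta^{-n}\psi_n}{\sqrt{n!}},\qquad
q_n(m)=\prod_jq_{n_j}(m_j),
\]
where the $j$th factor has parameter $\eta_j$. Then $D_k\psi=\sum_n\tilde\psi_nq_n(k+n)|k+n)$, and likewise for $\phi$. Write $T|m)=\sum_vt_v(m)|m+v)$.

By Eq.~\eqref{eq:tri}, $|m)$ is a combination of vectors $D_k\psi$ with $\mu\cdot k\le\mu\cdot(m-p)$. The corresponding $D_k\phi$ contain no state higher than $m$, so $t_v=0$ whenever $\mu\cdot v>0$. As $\mu$ is arbitrary, $t_v=0$ unless $v\le0$. Comparing the coefficients of $|k+u)$ in Eq.~\eqref{eq:T} gives
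\begin{equation}
\sum_n\tilde\psi_n\,q_n(k+n)\,t_{u-n}(k+n)=\tilde\phi_u\,q_u(k+u)
\label{eq:star}
\end{equation}
for each $u\in\mathbb Z^N$ and all $k$ with large components. The right side is zero if $u$ is outside the support of $\phi$. With $u=p+v$ and $k=m-p$, this becomes
\begin{equation}
\tilde\psi_p\,q_p(m)\,t_v(m)=\tilde\phi_{p+v}\,q_{p+v}(m+v)-\sum_{n\ne p}\tilde\psi_n\,q_n(m+n-p)\,t_{v+p-n}(m+n-p).
\label{eq:rec}
\end{equation}
The right side contains only $t_{v'}$ with $\mu\cdot v'>\mu\cdot v$, and there are finitely many such $v'\le0$. By induction, each $t_v(m)$ coincides with a rational function when all $m_j$ are large. From here on $t_v$ denotes that function, and Eq.~\eqref{eq:star} is an identity between rational functions. The recursion also shows that the denominator of $t_v$ divides a product of integer translates of the polynomials $q_{p_j}(m_j)$.

Call mode $j$ \emph{idle} if every $t_v$ is independent of $m_j$ and vanishes when $v_j\neq0$. If all modes are idle, only the constant $t_0$ survives, and Eq.~\eqref{eq:star} gives $\phi=t_0\psi$.

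Otherwise, let $I$ be the set of idle modes and $J\neq\emptyset$ the rest. Only terms with $n_I=u_I$ contribute to Eq.~\eqref{eq:star}, and the factor $q_{u_I}$ cancels. The slices $\langle u_I|\psi\rangle$ and $\langle u_I|\phi\rangle$ therefore obey Eq.~\eqref{eq:star} on the modes $J$, with the same functions $t_v$ for every $u_I$. Let $E$ be the span of the slices of $\psi$. By linearity, each nonzero $\chi\in E$ obeys that equation with some finite superposition in place of $\phi$. Consequently Eq.~\eqref{eq:rec}, and the statement about denominators, hold for every nonzero $\chi\in E$ and every ordering, with $p$ the leading point of $\chi$.

Suppose that two such choices give leading points $p$ and $p'$ with $p_j>p'_j$ for some $j\in J$. The second choice, together with Eq.~\eqref{eq:G2}, shows that no $t_v$ has a pole along $m_j=\xi_{p_j}$. Now run the recursion for the first choice. Assume inductively that all earlier $t_{v'}$ are independent of $m_j$ and vanish for $v'_j\ne0$. Only terms with $n_j=p_j+v_j$ then survive in the sum. Hence $t_v=0$ if $p_j+v_j<0$, and otherwise
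\begin{equation}
t_v(m)=\frac{q_{p_j+v_j}(m_j+v_j)}{q_{p_j}(m_j)}\;y_v ,
\end{equation}
with $y_v$ independent of $m_j$. For $v_j=0$ the fraction equals one. For $v_j<0$ it has a pole at $\xi_{p_j}$ by Eq.~\eqref{eq:G2}, which forces $y_v=0$. The induction closes, so $j$ is idle, contradicting $j\in J$.

All nonzero vectors of $E$ thus have the same leading point $p$ in all orderings. Two independent vectors could be combined to cancel that component, so $E$ is spanned by a single $\chi$ and $\psi=\psi'\otimes\chi$. Taking each $\mu_j$ large in turn shows that $p$ is the greatest element of the support of $\chi$. If $p=0$, Eq.~\eqref{eq:rec} gives a constant $t_0$ and $t_v=0$ for $v\ne0$, again contradicting $J\neq\emptyset$. Therefore $\chi$ is capped, as claimed.

We now assume that $\psi$ has no capped factor and construct the drive. Put $s=1+\lceil N/2\rceil$ and choose an integer
\begin{equation}
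R>\max\left\{M,\;h+(2s+1)\eta_{\max}^2\right\},
\label{eq:R}
\end{equation}
where $\eta_{\max}=\max_j\eta_j$. We use two kinds of sideband operators, each in its own group of tones.
\begin{itemize}
\item The \emph{cooling} operators are the $D_k$ in which one component of $k$ is $-R$ or $-R-1$ and every other component is $0$ or $-1$. They annihilate $\psi$ because $R>M$.
\item The \emph{shaping} operators are finitely many annihilators of $\psi$ whose common kernel in the box $\{n_j<R\text{ for all }j\}$ is spanned by $\psi$. They exist by the preceding argument, since the box is finite dimensional. We multiply them by a small factor $\zeta>0$, fixed below.
\end{itemize}

Fej\'er's formula for the Laguerre polynomials (Theorem~8.22.1 of Ref.~\cite{Szego}) gives, for one mode and fixed $k$,
\begin{equation}
|w(n+k,n)|=(\pi\eta)^{-1/2}n^{-1/4}\left|\cos\!\left(2\eta\sqrt n-\tfrac{\pi|k|}2-\tfrac\pi4\right)\right|+O(n^{-3/4}).
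\end{equation}
The squares for two consecutive sidebands add up to $(\pi\eta\sqrt n)^{-1}+O(1/n)$. Moreover, $w(m,n)$ and $w(m-1,n)$ never vanish together for $m\ge0$. Indeed, $D|n\rangle$ is an eigenvector of the tridiagonal matrix $(b^\dagger-\eta)(b-\eta)$, so two consecutive zero components would make it vanish. With $z(n)=\prod_j(1+n_j)^{-1/2}\ge(1+|n|)^{-N/2}$, we obtain
\begin{equation}
w(n+k,n)^2\le C_k\,z(n),\qquad
\sum_{k\ \mathrm{cooling}}w(n+k,n)^2\ge c\,z(n)\quad\text{if }\max_jn_j\ge R .
\label{eq:rates}
\end{equation}
Here and below, $c$ and $C$ are positive constants that may change from line to line. The second bound confines the common kernel of the cooling operators to the box. The common kernel of all the $L_\alpha$ is therefore spanned by $\psi$.

Let $Q=1-P$, and let a star denote the Heisenberg picture. Then
\begin{equation}
G:=\Lo^*P=-\Lo^*Q=\sum_{\alpha,k}L_\alpha^\dagger D_kPD_k^\dagger L_\alpha\ge0 .
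\end{equation}
The $D_k\psi$ span a dense subspace, so the kernel of $G$ is also spanned by $\psi$. Physically, recoil gives every other state a nonzero rate of transfer to the target.

It remains to rule out an escape to large phonon numbers, for which we use a Foster--Lyapunov argument~\cite{Meyn}. Let $\hat n=\sum_jb_j^\dagger b_j$ and $\Lambda=1+\hat n$, and let $\nu\in\{s,2s,2s+2\}$. The operator $\mathcal R^*(\hat n^\nu)$ is the diagonal part of $[\hat n+h-\sum_j\eta_j(b_j+b_j^\dagger)]^\nu$, so
\begin{equation}
\langle n|\mathcal R^*(\hat n^\nu)|n\rangle=|n|^\nu+\nu h|n|^{\nu-1}+\nu(\nu-1)|n|^{\nu-2}\sum_j\eta_j^2n_j+O(|n|^{\nu-2}).
\label{eq:recoil}
\end{equation}
The $L_\alpha$ are bounded and change $n$ by a bounded amount. Hence $\Lo$ is bounded in the weighted norm $\|\Lambda^{\nu/2}\sigma\Lambda^{\nu/2}\|_1$. Thermal damping also keeps these moments finite, so we may differentiate them for initial states of finite support. Such states are dense and the evolution contracts the trace norm, so it suffices to prove Eq.~\eqref{eq:main} for them.

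By Eq.~\eqref{eq:recoil}, a cooling operator contributes to $\Lo^*\hat n^\nu$ a diagonal term not exceeding
\[
w(n+k,n)^2\left\{-\nu\left[R-h-(\nu-1)\eta_{\max}^2\right]|n|^{\nu-1}+O(|n|^{\nu-2})\right\}.
\]
By Eqs.~\eqref{eq:R} and \eqref{eq:rates}, the sum of these terms is below $-c\,z(n)|n|^{\nu-1}$ for large $|n|$. A shaping operator $L$ contributes
\[
L^\dagger\left[\mathcal R^*(\hat n^\nu)-\hat n^\nu\right]L+\tfrac12\left(L^\dagger[\hat n^\nu,L]+\mathrm{H.c.}\right).
\]
This is a Hermitian band matrix whose entries in row $n$ are at most $C\zeta^2z(n)(1+|n|)^{\nu-1}$ in modulus. It is bounded above by the diagonal matrix of its absolute row sums. For small enough $\zeta$ cooling dominates, and
\begin{equation}
\Lo^*\hat n^\nu\le-c\,\Lambda^{\nu-s}+C\,\Pi ,
\label{eq:drift}
\end{equation}
where $\Pi$ projects onto finitely many Fock states.

Let $V_\nu$ equal $\hat n^\nu$ for $|n|>M$ and zero otherwise. The difference $Z=\hat n^\nu-V_\nu$ is a finite positive matrix, and $-\Lo^*Z\le\frac12\sum_\alpha\{L_\alpha^\dagger L_\alpha,Z\}$, which is again a finite matrix. So Eq.~\eqref{eq:drift} holds for $V_\nu$ after enlarging $C$ and $\Pi$. Since $(\Lo^*V_\nu)\psi=0$, we may multiply that inequality by $Q$ on both sides:
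\[
\Lo^*V_\nu\le-c\,Y_{\nu-s}+C\,Q\Pi Q,\qquad Y_\nu:=Q\Lambda^\nu Q .
\]
On the range of $Q$ the operator $G$ has no kernel, so $(c/2+KG)^{-1}\to0$ strongly as $K\to\infty$. As $\Pi$ has finite rank, $\|\Pi Q(c/2+KG)^{-1}Q\Pi\|\le1/C$ for large $K$. This is equivalent to $CQ\Pi Q\le\frac c2Q+KG$. The operator $X_\nu=\frac2c(V_\nu+KQ)$ then satisfies
\begin{equation}
0\le X_\nu\le CY_\nu,\qquad \Lo^*X_\nu\le-Y_{\nu-s}.
\label{eq:lyap}
\end{equation}

Put $Q_\tau=e^{\tau\Lo^*}Q$, which is nonincreasing in $\tau$ because $G\ge0$. Integrating Eq.~\eqref{eq:lyap} with $\nu=s$ gives $\int_0^\infty Q_\tau d\tau\le CY_s$. Evolving this inequality and integrating again, now with $\nu=2s$, gives $\int_0^\infty\tau Q_\tau d\tau\le CY_{2s}$. Monotonicity and $Q_\tau\le1$ yield
\begin{equation}
Q_\tau\le\frac{C\,\Lambda^{2s}}{(1+\tau)^2}.
\label{eq:decay}
\end{equation}
Thus $1-F(t)=O[(\Gamma t)^{-2}]$ for initial states of finite support, and $F\to1$ for all initial states. This completes the proof of (i), and proves (ii) for $\gamma=0$.

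We next include mechanical damping and temperature. A direct computation gives $\Lth^*\hat n^\nu\le-c\,\hat n^\nu+C$, since the leading term is $-\nu|n|^{\nu-1}\sum_jr_jn_j$. The operator $X_\nu$ differs from a positive multiple of $\hat n^\nu$ by a constant and a finite matrix, and $\Lo^*X_\nu\le0$. Along Eq.~\eqref{eq:eff} we therefore have
\[
\frac{d}{dt}\langle X_\nu\rangle\le\gamma\left(C-c\langle X_\nu\rangle\right).
\]
For $\gamma>0$ it follows that $\limsup_{t\to\infty}\langle\Lambda^{2s+2}\rangle_t\le C$, independently of $\gamma/\Gamma$ and of the initial state. Because $\Lth$ is quadratic in the ladder operators, $\|\Lambda^s(\Lth\sigma)\Lambda^s\|_1\le C\Tr(\Lambda^{2s+2}\sigma)$. Duhamel's formula and Eq.~\eqref{eq:decay} now give
\begin{align}
1-F(t)&=\Tr[Q_{\Gamma t}\,\sigma(0)]+\gamma\int_0^t\Tr[Q_{\Gamma(t-t')}\Lth\sigma(t')]\,dt'\nonumber\\
&\le\frac{C\langle\Lambda^{2s}\rangle_0}{(1+\Gamma t)^2}+C\gamma\int_0^t\frac{\langle\Lambda^{2s+2}\rangle_{t'}}{[1+\Gamma(t-t')]^2}\,dt' .
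\end{align}
The kernel has integral at most $1/\Gamma$, so letting $t\to\infty$ proves (ii).

We now return to the full equation~\eqref{eq:full}, with all photon numbers and off-resonant sidebands retained. Fix $\gamma/\Gamma>0$ and put $\beta=\sqrt{\Gamma/\kappa}$. The symbol $o(1)$ refers to the limit in which the three ratios in Eq.~\eqref{eq:regime} vanish at fixed $\omega_j$. As before, we may assume an initial state of finite support.

Since $D(t)$ is unitary, the moments $m_1=\langle a^\dagger a\rangle$ and $m_2=\langle a^{\dagger2}a^2\rangle$ obey
\[
\dot m_1\le\kappa\beta|\Omega|\sqrt{m_1}-\kappa m_1,\qquad
\dot m_2\le2\kappa\beta|\Omega|\sqrt{m_1m_2}-2\kappa m_2 .
\]
At late times, therefore, $m_1=O(\beta^2)$ and $m_2=O(\beta^4)$. By the Cauchy--Schwarz inequality, the photon-number blocks of $\rho$ satisfy $\|\rho_{ll'}\|_1=O(\beta^{l+l'})$ for $l,l'\le2$.

To control the phonons, take $f=\sum_j(1+b_j^\dagger b_j)^{1/2}$. We have $\|[f,b_j]\|\le\frac12$, and hence $\|[f,D(t)]\|\le\sum_j\eta_j$. Also $\Lth^*f\le C-cf$. It follows that
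\[
\frac{d}{dt}\langle f\rangle\le\left(\kappa\beta|\Omega|\sqrt{m_1}+\kappa m_1\right)\sum_j\eta_j+\gamma\left(C-c\langle f\rangle\right),
\]
where the first term is $O(\Gamma)$ at late times. So eventually $\langle f\rangle\le C(1+\Gamma/\gamma)$. This places $\rho_{00}(t)$ in a set $\mathcal B$ that is compact in trace norm and depends neither on the initial state nor on the three ratios.

With $A(t)=\Omega(t)D(t)$, the lowest blocks obey
\begin{align}
\dot\rho_{00}&=\gamma\Lth\rho_{00}+\kappa D^\dagger(t)\rho_{11}D(t)-\tfrac{\kappa\beta}2\left(iA^\dagger\rho_{10}+\mathrm{H.c.}\right),\label{eq:b00}\\
\dot\rho_{10}&=\left(\gamma\Lth-\tfrac\kappa2\right)\rho_{10}-\tfrac{i\kappa\beta}2A\rho_{00}+O(\kappa\beta^3),\label{eq:b10}\\
\dot\rho_{11}&=\left(\gamma\Lth-\kappa\right)\rho_{11}-\tfrac{\kappa\beta}2\left(iA\rho_{01}+\mathrm{H.c.}\right)+O(\kappa\beta^4),\label{eq:b11}
\end{align}
with remainders in trace norm. The Kerr term does not act on these blocks. We read the equations in integrated form, using the contraction semigroup $e^{\gamma t\Lth}$, which tends to the identity uniformly on compact sets as $\gamma t\to0$.

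The optical terms in Eq.~\eqref{eq:b00} are $O(\Gamma)$, so $\rho_{00}$ is equicontinuous in the slow time $\Gamma t$. Over the memory time $1/\kappa$ of Eqs.~\eqref{eq:b10} and \eqref{eq:b11}, we may thus freeze $\rho_{00}$ with error $o(1)$. We may also omit the thermal semigroup there. The operators on which it acts are built from $\mathcal B$ by multiplying with $A$ or $A^\dagger$ and averaging, so they stay in a fixed compact set. Integration gives
\[
\rho_{10}=-i\beta B\rho_{00}+o(\beta),\qquad \rho_{11}=\beta^2B\rho_{00}B^\dagger+o(\beta^2),
\]
where
\begin{equation}
B(t)=\frac\kappa2\int_0^\infty e^{-\kappa t'/2}A(t-t')\,dt'
=\sum_{\alpha,k,l}\frac{\Omega_{\alpha k}D_l\,e^{i\varpi t}}{1+2i\varpi/\kappa},\qquad
\varpi=(l-k)\cdot\omega-\alpha\delta .
\label{eq:B}
\end{equation}
The factor $(1+2i\varpi/\kappa)^{-1}$ tends to one for $l=k$ and to zero otherwise. The sum converges absolutely on each Fock state, and $\|B\|\le\sup|\Omega|$. Hence $B(t)-L(t)\to0$ strongly and uniformly in $t$, where $L(t)=\sum_\alpha e^{-i\alpha\delta t}L_\alpha$. On the compact set $\mathcal B$, Eq.~\eqref{eq:b00} becomes
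\begin{equation}
\dot\rho_{00}=\gamma\Lth\rho_{00}+\Gamma\Big[D^\dagger(t)L(t)\rho_{00}L^\dagger(t)D(t)-\tfrac12\big(A^\dagger(t)L(t)\rho_{00}+\mathrm{H.c.}\big)\Big]+o(\Gamma).
\label{eq:slow}
\end{equation}
The bracket contains the frequencies $k\cdot\omega+(\alpha-\alpha')\delta$. Its terms with $k=0$ and $\alpha=\alpha'$ sum to $\Lo\rho_{00}$, and every other frequency diverges in units of $\Gamma$.

Suppose that (iii) fails. Then there are parameter sets with vanishing ratios, initial states, and arbitrarily late times $t_i$ at which $1-F>C_0\gamma/\Gamma+\varepsilon$. By the Arzel\`a--Ascoli theorem, a subsequence of the functions $\rho_{00}(t_i+\tau/\Gamma)$ converges, locally uniformly for $\tau\in\mathbb R$, to normalized states $\sigma(\tau)\in\mathcal B$. The oscillating terms drop out of the integrated Eq.~\eqref{eq:slow} in this limit. To see this, approximate $\sigma(\tau)$ by a step function of finite matrices, for which the sideband sums converge absolutely, and apply the Riemann--Lebesgue lemma. Thus $\sigma$ solves Eq.~\eqref{eq:eff} for all real times, which also establishes that equation.

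By compactness and contractivity, the bound~\eqref{eq:main} is approached uniformly over initial states in $\mathcal B$. Starting from $\sigma(-\tau)$ and letting $\tau\to\infty$ gives $1-\langle\psi|\sigma(0)|\psi\rangle\le C_0\gamma/\Gamma$. The polaron transformation is trivial on the cavity vacuum, so $F\ge\langle\psi|\rho_{00}|\psi\rangle$. This contradicts the choice of $t_i$ and proves (iii).

As an explicit case, take the NOON state $(|M,0\rangle+|0,M\rangle)/\sqrt2$ with generic $\eta_j^2<(M+1)/7$. Then $R=M+1$ satisfies Eq.~\eqref{eq:R}, and one shaping operator suffices:
\begin{equation}
L=D_{(0,0)}-\lambda_1D_{(M,-M)}-\lambda_2D_{(-M,M)},\qquad
\lambda_j=\frac{M!\,L^{(0)}_M(\eta_j^2)}{(-\eta_1\eta_2)^M},
\label{eq:noon}
\end{equation}
where $L^{(0)}_M$ is the Laguerre polynomial. For $\phi$ in the box $n_1,n_2\le M$, the components of $L\phi$ at $n=(M,0)$ and $n=(0,M)$ are $\pm w(n,n)(\phi_{M,0}-\phi_{0,M})$. At every other $n$ in the box the component is $w(n,n)\phi_n$. The kernel in the box is thus spanned by the NOON state. With the eight cooling tones, eleven tones stabilize a NOON state of any size.

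Finally, the fidelity bound controls both entanglement and non-Gaussianity. The admissible target $\sum_{n=0}^M|n,M-n\rangle/\sqrt{M+1}$ has negativity $\mathcal N=M/2$. This is the largest value for two modes with at most $M$ phonons, and so bounds that of the states of Ref.~\cite{Neto} with $M_1+M_2=M$. The partial transpose of its projector has norm $1/(M+1)$, which gives
\begin{equation}
\mathcal N(\sigma)\ge\frac{(M+1)F-1}{2}.
\end{equation}
Every target other than the vacuum is a pure non-Gaussian state, so its Wigner function $W$ takes negative values~\cite{Soto}. As $W$ is the expectation of a bounded displaced-parity operator, these persist when $F$ is close enough to one. For a target of definite odd phonon number, $W(0)\le(2/\pi)^N(1-2F)$, and $F>1/2$ already suffices.

\section{Experimental Feasibility}\label{sec:feas}

The protocol moves the precision requirement from the device to the lasers. It does not relax the need for strong single-photon coupling.

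\subsection{On the choice of the couplings and of the laser tones}

The couplings must be known, but they need not take prescribed values or ratios. One generic device can therefore stabilize different targets through a change of laser waveform. The amplitudes follow from linear algebra: solve $L\psi=0$ over a growing set of sidebands, and stop when the common kernel in the box is one dimensional. Statement (i) guarantees that this terminates for admissible targets. Tones within a group must be phase locked, which can be done by modulating one laser. Our construction uses $N2^N$ cooling tones, a number that we have not tried to minimize.

\subsection{On the required sideband resolution}

Statement (iii) is a limit at fixed $\eta_j$. It therefore lies in the regime $\kappa\ll g_j\eta_j$ also assumed in Ref.~\cite{Neto}, which to our knowledge no multimode device has reached. By Eq.~\eqref{eq:B}, a tone at sideband $k$ excites sideband $l$ with an amplitude suppressed by about $\kappa/(2|(l-k)\cdot\omega|)$. This factor must offset the large amplitude ratios seen in Eq.~\eqref{eq:noon}, so the required resolution grows quickly with $M$ and $1/\eta_j$. Small $M$ and moderately large $\eta_j$ are the natural starting point. We have not evaluated $C_0$ or the thresholds in (iii), and $C_0$ is expected to grow with temperature and near exceptional couplings. Predicting the fidelity of a particular device would require a numerical study.

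\section{Concluding remarks}\label{sec:concl}

We have classified the finite phonon superpositions that weak resonant sideband driving of one lossy cavity can stabilize at generic couplings. The only obstruction is a capped tensor factor. It excludes every nontrivial state of one oscillator, but almost no state of two or more. Each admissible target attracts all initial states in the presence of recoil, and its long-time infidelity is at most linear in the mechanical damping at any temperature. The same bound holds for the full dressed-state master equation in the limit~\eqref{eq:regime}.

The impossibility part of the result concerns exact steady states of Eq.~\eqref{eq:eff}, and says nothing about approximate preparation or strong off-resonant drives. Dark states of infinite support, and drives optimized for finite linewidth, remain to be studied.

\end{document}
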